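# A short proof of the universal property of continuous Pimsner–Toeplitz algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirshberg, extending a theorem of Arveson, proved that every representation of a measurable product system of Hilbert bimodules integrates to a representation of the C\*-algebra defined on its Fock module. We give a short, self-contained proof. One explicit formula maps the given representation, asymptotically isometrically, into an induced Fock representation. The required estimates come from a single telescoping integral. The same method proves Pimsner's theorem for a single bimodule.

## 1. Introduction

### Setting

We use the setting of [H1, H2] and recall the properties that we need. Square brackets denote norm-closed linear spans. A *bimodule* over a C\*-algebra $A$ is a right Hilbert $A$-module with a left action of $A$ by adjointable operators. We do not assume that the module is full, or that the left action is faithful or nondegenerate.

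Let $A$ be separable. A *product system* $E=(E_t)_{t>0}$ is a measurable bundle of bimodules with an associative multiplication inducing isomorphisms $E_s\otimes_AE_t\cong E_{s+t}$. Its measurable sections have the following properties.

- They form a module over the measurable scalar functions, and their pointwise inner products are measurable.
- There are measurable sections $s_1,s_2,\dots$ whose values are dense in every fibre.
- If $e\in E_t$ and $g$ is measurable, so is the section $eg$ given by $(eg)(x)=e\,g(x-t)$ for $x>t$ and by $0$ otherwise.

By a *test section* we mean a section $1_Bs_n$, where $B$ has finite measure and $s_n$ is bounded on $B$.

The *Fock module* $F$ is the completion of the measurable sections with $\int\|g(x)\|^2dx<\infty$ for the inner product $\int\langle g(x),h(x)\rangle\,dx$. Each $e\in E$ defines an adjointable operator $W_eg=eg$ on $F$. Let $L^1(E)$ be the space of measurable sections with $\int\|f(t)\|\,dt<\infty$. The algebra $\mathcal W_E\subseteq\mathcal B(F)$ is the C\*-algebra generated by the operators
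$$W_f=\int_0^\infty W_{f(t)}\,dt,\qquad f\in L^1(E).$$
All operator integrals are understood weakly.

A *representation* $\psi$ of $E$ on a Hilbert space $H$ consists of a \*-representation of $A$ and linear maps $E_t\to\mathcal B(H)$ such that:

- **(R1)** $\psi(ae)=\psi(a)\psi(e)$, $\psi(ea)=\psi(e)\psi(a)$ and $\psi(e)^*\psi(e')=\psi(\langle e,e'\rangle)$ for $a\in A$ and $e,e'$ in the same fibre;
- **(R2)** $\psi(ee')=\psi(e)\psi(e')$ for all $e,e'\in E$;
- **(R3)** $t\mapsto\psi(g(t))$ is weakly measurable for every measurable section $g$;
- **(R4)** $[\psi(E)H]=[\psi(A)H]$.

By (R1), $\|\psi(e)\|\le\|e\|$. For $f\in L^1(E)$ put $\psi(f)=\int_0^\infty\psi(f(t))\,dt$.

**Theorem 1** (Hirshberg [H2, Theorem 1.8]). *For every representation $\psi$ of $E$ on a Hilbert space $H$, there is a \*-homomorphism $\pi:\mathcal W_E\to\mathcal B(H)$ with $\pi(W_f)=\psi(f)$ for all $f\in L^1(E)$.*

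### Previous proofs

The analogue for a single bimodule is due to Pimsner [Pi, Theorem 3.4]. His proof averages over the gauge action of the circle. See [FR, Kat, Kak] for later treatments and the related uniqueness theorems. In continuous time the gauge group is $\mathbb R$, and this averaging is not available.

Arveson proved the case $A=\mathbb C$ of Theorem 1 using an approximate Wold decomposition [A2, Theorem 4.6.6]. Hirshberg's proof of the general case is the simplest that I know of, even for $A=\mathbb C$. It establishes a chain of norm comparisons
$$W\ \succ\ W\otimes_A1\ \approx\ \psi_\#\ \approx\ \psi_+\ \succ\ \tilde\psi\ \approx\ \bar\psi\ \succ\ \psi .$$
Here $\psi_\#$ is a concrete model of the induced Fock representation. The representations $\psi_+$ and $\tilde\psi$ are the tensor products of $\psi$ with the unilateral and bilateral shifts, and $\bar\psi$ is the direct integral of the gauge transforms of $\psi$.

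The last four links require:

- a decomposition into infinitely many translated layers, followed by an approximation by invariant subspaces;
- an asymptotic compression formula for \*-polynomials;
- a norm identity for compressions of translation-invariant operators;
- the Fourier transform and a continuity argument in the gauge parameter.

### What is new

The contribution of this note is the proof. We replace those four links, and the three auxiliary representations in them, by the single map
$$(K_\varepsilon\xi)(x)=\left(\frac{r^{2x}P_x-r^{2(x+\varepsilon)}P_{x+\varepsilon}}{\varepsilon}\right)^{1/2}\xi ,$$
where $P_x$ is the projection onto $[\psi(E_x)H]$ and $r<1$ is close to $1$. This also yields an explicit formula for $\pi$, given in (8).

The discrete model for $K_\varepsilon$ is Popescu's Poisson kernel [Po], developed for bimodules in [MS, V]. A literal continuous version would require the derivative of $r^{2x}P_x$, which in general does not exist as an operator. The point is that a difference quotient suffices.

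Related ideas appear in Arveson's description of states by decreasing weights [A1], and the layers $(P_x-P_{x+\varepsilon})H$ appear in [H2, Lemma 3.5]. Step 2 below is the elementary identification in [H2, Lemma 3.4], which goes back to Arveson. We reprove it, and no step of our proof relies on a result from these papers.

Section 2 contains the whole proof for separable $H$. This is the case treated by the argument in [H2], which uses a dense sequence in $H$. Section 3 removes separability and shows that (R4) is unnecessary. Section 4 treats a single bimodule.

## 2. The proof

Let $H$ be separable. By (R1) and (R4), all $\psi(a)$, $\psi(e)$ and $\psi(e)^*$ vanish on $[\psi(E)H]^\perp$. We may therefore assume that $[\psi(E)H]=H$.

### Step 1. The range projections

We have $E_{t+x}=[E_tE_x]$, and $\psi(e)^*\psi(e'e'')=\psi(\langle e,e'\rangle e'')$ for $e,e'\in E_t$ and $e''\in E_x$. Hence
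$$[\psi(E_t)\psi(E_x)]=[\psi(E_{t+x})],\qquad \psi(E_t)^*\psi(E_{t+x})\subseteq[\psi(E_x)].\tag{1}$$

Let $P_x$ be the projection onto $H_x=[\psi(E_x)H]$. These projections decrease in $x$, so they depend measurably on $x$, and $P_x\to1$ strongly as $x\downarrow0$.

For $e\in E_t$, (1) gives $\psi(e)H_x\subseteq H_{t+x}$ and $\psi(e)^*H_{t+x}\subseteq H_x$. Therefore
$$P_{t+x}\,\psi(e)=\psi(e)\,P_x\qquad(e\in E_t,\ x>0).\tag{2}$$

### Step 2. The induced Fock representation

Let $L$ be the closed subspace of $L^2((0,\infty),H)$ consisting of the functions $u$ with $u(x)\in H_x$ almost everywhere. By (R1) and (R3), the formula
$$J(g\otimes\xi)(x)=\psi(g(x))\xi$$
defines an isometry $J:F\otimes_AH\to L$.

This isometry is onto. Suppose that $u\in L$ is orthogonal to its range, and let $(\xi_m)$ be dense in $H$. Letting $g$ run through the test sections gives $u(x)\perp\psi(s_n(x))\xi_m$ for all $n,m$ and almost every $x$. Thus $u(x)\perp H_x$ almost everywhere, and $u=0$.

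So $\rho(X)=J(X\otimes1)J^*$ is a \*-representation of $\mathcal B(F)$ on $L$. For $e\in E_t$, the operator $S_e=\rho(W_e)$ and its adjoint are given by
$$(S_eu)(x)=1_{(t,\infty)}(x)\,\psi(e)u(x-t),\qquad (S_e^*u)(x)=\psi(e)^*u(x+t).\tag{3}$$
The first formula is (R2) on elementary tensors. The second follows because its right-hand side belongs to $L$, by (2).

### Step 3. The kernel

For $0<\varepsilon<1$, put $r=(1-\varepsilon^2)^{1/(2\varepsilon)}$. All limits in this section are taken as $\varepsilon\downarrow0$. Note that $0<r<1$ and $r\to1$. Define
$$k(x)=\varepsilon^{-1/2}\,r^x\big((P_x-P_{x+\varepsilon})+\varepsilon P_{x+\varepsilon}\big),\qquad (K_\varepsilon\xi)(x)=k(x)\xi\in H_x .$$

The projections $P_x-P_{x+\varepsilon}$ and $P_{x+\varepsilon}$ are orthogonal, and $1-\varepsilon^2=r^{2\varepsilon}$. Hence
$$k(x)^2=\frac{r^{2x}P_x-r^{2(x+\varepsilon)}P_{x+\varepsilon}}{\varepsilon}.$$
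Since $r^{2x}$ is integrable, the integral of this expression telescopes:
$$\int_t^\infty\|k(x)\xi\|^2\,dx=\frac1\varepsilon\int_0^\varepsilon r^{2(t+y)}\|P_{t+y}\xi\|^2\,dy\qquad(t\ge0).\tag{4}$$
Taking $t=0$ shows that $K_\varepsilon:H\to L$ is a contraction and that
$$\|K_\varepsilon\xi\|\to\|\xi\|\qquad(\xi\in H).\tag{5}$$

### Step 4. The kernel intertwines in the limit

Fix $e\in E_t$ and $\xi\in H$. By (2), $k(x+t)\psi(e)=r^t\psi(e)k(x)$. Substituting this identity and its adjoint in (3) gives
$$S_e^*K_\varepsilon\xi=r^tK_\varepsilon\psi(e)^*\xi,\qquad r^tS_eK_\varepsilon\xi=1_{(t,\infty)}\,K_\varepsilon\psi(e)\xi .\tag{6}$$

The part of $K_\varepsilon\psi(e)\xi$ removed by the indicator function tends to zero. Indeed, (4) and (2) give
$$\big\|1_{(0,t]}\,K_\varepsilon\psi(e)\xi\big\|^2=\|K_\varepsilon\psi(e)\xi\|^2-\frac1\varepsilon\int_0^\varepsilon r^{2(t+y)}\|\psi(e)P_y\xi\|^2\,dy,$$
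and both terms on the right tend to $\|\psi(e)\xi\|^2$.

Since $r^t\to1$, it follows from (6) that the pair $(X,Y)=(W_e,\psi(e))$ satisfies
$$\rho(X)K_\varepsilon-K_\varepsilon Y\to0\quad\text{and}\quad\rho(X)^*K_\varepsilon-K_\varepsilon Y^*\to0\quad\text{strongly}.\tag{7}$$

The pair $(W_f,\psi(f))$ also satisfies (7), for every $f\in L^1(E)$. Testing on elementary tensors shows that $\rho(W_f)=\int S_{f(t)}\,dt$, so
$$\big\|\big(\rho(W_f)K_\varepsilon-K_\varepsilon\psi(f)\big)\xi\big\|\le\int_0^\infty\big\|\big(S_{f(t)}K_\varepsilon-K_\varepsilon\psi(f(t))\big)\xi\big\|\,dt .$$
The integrand is measurable because $L$ is separable. It tends to zero pointwise and is at most $2\|f(t)\|\|\xi\|$, so dominated convergence applies. The same argument applies to the adjoints.

### Step 5. Conclusion

The pairs $(X,Y)$ satisfying (7) form a \*-subalgebra of $\mathcal B(F)\oplus\mathcal B(H)$, because
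$$\rho(XX')K_\varepsilon-K_\varepsilon YY'=\rho(X)\big(\rho(X')K_\varepsilon-K_\varepsilon Y'\big)+\big(\rho(X)K_\varepsilon-K_\varepsilon Y\big)Y'.$$
For every such pair, (5) gives
$$\|Y\xi\|=\lim\|K_\varepsilon Y\xi\|=\lim\|\rho(X)K_\varepsilon\xi\|\le\|X\|\,\|\xi\| .$$
This subalgebra is therefore the graph of a contractive \*-homomorphism $X\mapsto Y$, which sends $W_f$ to $\psi(f)$. Extending by continuity proves Theorem 1 for separable $H$. ∎

**Remark.** The positive contractions $K_\varepsilon^*K_\varepsilon$ tend strongly to $1$, by (5). Under the assumptions of this section, (7) thus gives
$$\pi(X)=\lim_{\varepsilon\downarrow0}K_\varepsilon^*\,\rho(X)\,K_\varepsilon\quad\text{strongly}.\tag{8}$$
The proof shows that (8) defines a \*-homomorphism on the larger C\*-algebra generated by $\mathcal W_E$ and all the operators $W_e$, and that $\pi(W_e)=\psi(e)$.

## 3. Arbitrary Hilbert spaces

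Separability needs a separate reduction because weak measurability does not in general imply strong measurability. Translation on $\ell^2(\mathbb R)$ is an example. In this section $H$ is arbitrary, and we assume only (R1)–(R3).

First, $L^1(E)$ is separable. Given $f\in L^1(E)$ and $\delta>0$, replace $f(x)$ by the first $s_n(x)$ within distance $\delta2^{-x}$ of it. This shows that the sections $\varphi s_n$, with $\varphi$ in the separable scalar space $L^1(\|s_n(x)\|\,dx)$, span a dense subspace.

For a finite set $\Sigma\subseteq H$, let $Q_\Sigma$ be the projection onto
$$M_\Sigma=[\,\psi(e)\psi(f)\xi:\ e\in E,\ f\in L^1(E),\ \xi\in\Sigma\,].$$
This space is separable, since $\psi(e)\psi(f)=\psi(ef)$ and $\psi$ is contractive on $L^1(E)$. It is invariant under $\psi(A)$ and $\psi(E)$, so the restriction of $\psi$ to it satisfies (R1)–(R3). Moreover $[\psi(E)M_\Sigma]=M_\Sigma$, since $E_t=[E_{t/2}E_{t/2}]$. Thus Steps 1–5 apply to this restriction.

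Let $Q$ be the strong limit of the increasing net $(Q_\Sigma)$.

**Claim.** *$\psi(f)=Q\psi(f)Q$ for every $f\in L^1(E)$.*

*Proof.* Suppose that $Q\eta=0$, and let $\xi\in H$. Then $\eta\perp\psi(s_m(t))\psi(g)\xi$ for all $m$, all rational $t>0$ and all test sections $g$. Hence, for almost every $x$,
$$\eta\perp\psi\big(s_m(t)s_n(x)\big)\xi\quad\text{for all }m,n\text{ and all rational }t>0 .$$
The products $s_m(t)s_n(x)$ span a dense subspace of $E_{t+x}$. Therefore
$$\eta\perp\psi(E_y)\xi\quad\text{for almost every }y>0.\tag{9}$$
Integrating gives $\langle\eta,\psi(f)\xi\rangle=0$. Since $\xi$ was arbitrary, $\psi(f)^*\eta=0$.

Now take $\xi=\eta$ in (9). By (1), $\psi(E_x)\eta\perp\psi(E_y)\eta$ whenever $|x-y|$ lies outside a fixed null set. For each $x$, integration in $y$ gives $\langle\psi(f(x))\eta,\psi(f)\eta\rangle=0$. Integration in $x$ then gives $\psi(f)\eta=0$. This proves the claim. ∎

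By the claim, the bounded net $Q_\Sigma\psi(f)Q_\Sigma$ converges to $\psi(f)$ strongly, and so do the adjoints. Hence, for every \*-polynomial $p$ without constant term,
$$\big\|p\big(\psi(f_1),\dots,\psi(f_n)\big)\big\|\le\sup_\Sigma\big\|p\big(Q_\Sigma\psi(f_1)Q_\Sigma,\dots,Q_\Sigma\psi(f_n)Q_\Sigma\big)\big\|\le\big\|p(W_{f_1},\dots,W_{f_n})\big\| .$$
The last inequality is Section 2 applied to $M_\Sigma$. This proves Theorem 1 in full. ∎

## 4. A single bimodule

For completeness we prove the other theorem of [H2]. Here the kernel is the usual Poisson kernel of [Po, MS, V].

Let $E$ be a bimodule over an arbitrary C\*-algebra $A$. Put $E_0=A$, $E_n=E^{\otimes n}$ and $F=\bigoplus_{n\ge0}E_n$. Let $\mathcal T_E\subseteq\mathcal B(F)$ be the C\*-algebra generated by the operators $T_eg=e\otimes g$, for $e\in E$.

**Theorem 2** (Pimsner). *If $\psi$ is a representation of the bimodule $E$ on $H$, meaning that it satisfies (R1), then $T_e\mapsto\psi(e)$ extends to a \*-homomorphism $\mathcal T_E\to\mathcal B(H)$.*

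*Proof.* Extend $\psi$ multiplicatively to each $E_n$, and let $P_n$ be the projection onto $H_n=[\psi(E_n)H]$. As in Step 1, we have $P_1\ge P_2\ge\cdots$ and $P_{n+1}\psi(e)=\psi(e)P_n$ for $e\in E$ and $n\ge0$.

Since $H_1$ reduces $\psi(A)$, the projections $P_0$ and $P_1$ commute. The representation and its adjoints vanish on $(H_0+H_1)^\perp$, so we may assume that $P_0+(1-P_0)P_1=1$.

The maps $g\otimes\xi\mapsto\psi(g)\xi$, for $g\in E_n$, identify $F\otimes_AH$ with the external direct sum $\bigoplus_{n\ge0}H_n$. Under this identification $T_e\otimes1$ becomes
$$S_e(u_0,u_1,\dots)=(0,\psi(e)u_0,\psi(e)u_1,\dots).$$

For $0<r<1$ put $(K_r\xi)_n=r^nP_n(1-r^2P_{n+1})^{1/2}\xi$. Telescoping gives
$$K_r^*K_r=P_0(1-r^2P_1)+r^2P_1=P_0+r^2(1-P_0)P_1,$$
which increases to $1$ as $r\uparrow1$. The relations $P_{n+1}\psi(e)=\psi(e)P_n$ give
$$S_e^*K_r=rK_r\psi(e)^*,\qquad K_r\psi(e)\xi-rS_eK_r\xi=\big(\sqrt{1-r^2}\,P_0\psi(e)\xi,\,0,\,0,\dots\big).$$
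Thus (5) and (7) hold for the pairs $(T_e,\psi(e))$ as $r\uparrow1$, and Step 5 finishes the proof. ∎
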